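\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}
\newtheorem{exa}[fed]{Example}
\newtheorem{notas}[fed]{Notations}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\hil}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\EOE}{\hfill$\triangle$}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Symmetrically thermalizing unitaries\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n\geq 2$ uncorrelated copies of a quantum system in a Gibbs state, we show that a global unitary can bring all $n$ marginals to the Gibbs state at any prescribed higher temperature. The energy levels are arbitrary and the dimension may be finite or infinite. For $n=2$ this proves the conjecture of Bakhshinezhad, Clivaz, Vitagliano, Erker, Rezakhani, Huber and Friis on symmetrically thermalizing unitaries, previously established in dimensions $d\leq 4$. The proof applies the Schur-Horn theorem in the fibers of a family of partial shifts, with diagonals chosen by waterfilling, and combines the resulting states by means of the convexity of marginal spectra. As a consequence, we find the largest total correlation that a unitary can create between identical thermal systems with a given amount of energy, and we characterize the unitaries that attain it.
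\end{abstract}

\tableofcontents

\section{Introduction}

Let $h$ be a self-adjoint operator on a separable complex Hilbert space $\hil$, regarded as the Hamiltonian of a quantum system. Whenever $e^{-\beta h}$ is of trace class, the Gibbs state at inverse temperature $\beta\geq 0$ is
$$
\tau_\beta=\frac{e^{-\beta h}}{\tr e^{-\beta h}}\ .
$$
The state $\tau_\beta^{\otimes n}$ describes $n$ uncorrelated copies of the system. Given $\beta'\leq\beta$, a unitary $U$ on $\hil^{\otimes n}$ is called a {\it symmetrically thermalizing unitary} (STU) if
\begin{equation}\label{eq stu}
\big(U\,\tau_\beta^{\otimes n}\,U^*\big)_{(r)}=\tau_{\beta'}\qquad\text{for } 1\leq r\leq n\,,
\end{equation}
where $\rho_{(r)}$ denotes the marginal of $\rho$ on the $r$-th factor. These unitaries govern the energy cost of correlations (see \cite{BPF,HPH,VKHF}, and \cite{JJR} for earlier work on correlations along unitary orbits). Indeed, a unitary preserves the global entropy, so the correlation it creates equals the increase in the sum of the local entropies. Since Gibbs states maximize entropy at fixed energy, this gives an upper bound for the correlation that can be obtained from a given amount of energy. The bound is attained exactly when an STU exists.

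\pausa
Eq.~\eqref{eq stu} is a design problem: it asks for a positive operator with prescribed spectrum and prescribed partial traces. In each finite dimension such problems are governed by finitely many linear inequalities (see \cite{CHM,Kly}), but these become unmanageable as the dimension grows, and the known STUs come from direct constructions. Huber et al.\ \cite{HPH} used circulant doubly stochastic matrices to treat equally spaced energy levels, as well as sufficiently large differences of temperature. For two systems with different Hamiltonians STUs need not exist \cite{VKHF}. Bakhshinezhad et al.\ \cite{BCV} proved that they exist for two identical systems of dimension $3$ or $4$, and conjectured that this is so in every dimension. To our knowledge the conjecture has remained open for every $d\geq 5$.

\pausa
In \cite{BMS}, Benac, Massey and Stojanoff solved a different design problem, for frames of translates. Their method is to decompose the space into the fibers of a group of shifts and to solve a Schur-Horn problem in each fiber. When the constraints are global, they choose the data in the fibers by a waterfilling construction.

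\pausa
Here we prove the conjecture by an argument that resembles that scheme. We obtain STUs for every number $n\geq2$ of copies, in every finite dimension and also in infinite dimension (Theorem \ref{teo main}). In finite dimension, the target can be any state whose eigenvalues are a nonnegative, nondecreasing and concave function of the initial ones (Theorem \ref{teo finite}).

\pausa
Two ingredients come from the earlier work on STUs. The use of circulant matrices along the orbits of a cyclic shift is due to \cite{HPH}. The plan of enclosing the Gibbs states in a simplex, whose vertices are obtained by averaging the $k$ largest eigenvalues, is the geometric approach of \cite{BCV}. The difficulty is to reach all of these vertices. In \cite{BCV} one decomposition of $\hil\otimes\hil$ is fixed, which makes the set of marginals so obtained convex. We use instead a different decomposition for each vertex, given by the shift of the $k$ lowest energy levels only. On some of its fibers we can only permute eigenvalues, but the permutations can be distributed so evenly that the other fibers fill in what is missing. Convexity is then recovered from the theorem of Mumford and Kirwan on moment maps \cite{Kir,Ness}; this step is not constructive. In infinite dimension, a limit of finite dimensional solutions could acquire a kernel and so leave the unitary orbit. We avoid this by adding one infinite fiber, to which we apply the Schur-Horn theorem of Kaftal and Weiss \cite{KW}.

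\pausa
Section \ref{sec prelim} fixes the notation and states the known results that we use. Section \ref{sec vertices} contains the fiberwise construction, from which we deduce the existence of STUs in Sections \ref{sec finite} (finite dimension) and \ref{sec general} (general case). In Section \ref{sec appl} we solve the problem of creating correlations optimally with prescribed energy, and we examine what remains true for two different systems. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec prelim}

This section collects what we need about marginals, majorization and the convexity of marginal spectra.

\pausa
{\bf General notation}

\pausa
For $d\in\N$ we write $\I_d=\{1,\ldots,d\}$, and we put $\I_\infty=\N$. The canonical basis of $\ell^2(\I_d)$ is $\{e_i\}_{i\in\I_d}$, and $D_a$ is the diagonal operator with diagonal $a$. If $\psi$ is a unit vector, $\Pi_\psi$ is the orthogonal projection onto $\C\psi$. A {\it state} is a positive operator of trace one. For a positive semi-definite matrix $\rho$, the vector $\la(\rho)$ lists its eigenvalues, with multiplicities, in non-increasing order. For $d\in\N$ we let
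$$
\cP_d=\Big\{p\in\R^d:\ p_1\geq\ldots\geq p_d\geq0\,,\ \sum_{i\in\I_d}p_i=1\Big\}\,.
$$

\subsection{Marginals and Gibbs states}

Let $\hil=\ell^2(\I_d)$ with $d\in\N\cup\{\infty\}$. We call the elements $x=(x_1,\ldots,x_n)\in\I_d^n$ {\it words}. The vectors $e_x=e_{x_1}\otimes\cdots\otimes e_{x_n}$ form an orthonormal basis of $\hil^{\otimes n}$. If $\rho$ is a trace class operator with entries $\rho_{x,y}=\langle\rho\, e_y,e_x\rangle$, its $r$-th {\it marginal} is the operator $\rho_{(r)}$ on $\hil$ whose $(i,j)$ entry is the sum of the $\rho_{x,y}$ over the pairs of words with $x_r=i$, $y_r=j$ and $x_l=y_l$ for $l\neq r$. The same definition applies when the factors have different dimensions. The map $\rho\mapsto\rho_{(r)}$ is linear, positive and continuous in the trace norm.

\begin{rem}\label{rem diag}
Suppose that $\rho_{x,y}=0$ whenever $x$ and $y$ differ in exactly one position. Then, by definition, each $\rho_{(r)}$ is diagonal and its $i$-th diagonal entry is $\sum_{x:\,x_r=i}\rho_{x,x}$. \EOE
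\end{rem}

\begin{notas}\label{notas gibbs}
We shall consider:
\begin{enumerate}
\item A Hamiltonian $h$ on $\hil=\ell^2(\I_d)$, given by $h\,e_i=E_i\,e_i$ with $E_1\leq E_2\leq\ldots$
\item The partition function $Z(\beta)=\sum_{i\in\I_d}e^{-\beta E_i}$, which we assume to be finite for some $\beta\geq0$.
\item The Gibbs states $\tau_\beta=Z(\beta)^{-1}e^{-\beta h}$, for $Z(\beta)<\infty$, and their trace norm limit $\tau_\infty$, which is the normalized projection onto $\ker(h-E_1)$.
\end{enumerate}
We say that $\beta\in[0,\infty]$ is {\it admissible} if $\tau_\beta$ is defined. If $\beta'$ is admissible, so is every $\beta\geq\beta'$. \EOE
\end{notas}

\subsection{Majorization and the Schur-Horn theorem}

Let $a$ and $b$ be nonnegative summable families with the same index set. We write $a\prec b$ if they have the same sum and, for every $j$, the sum of the $j$ largest entries of $a$ does not exceed that of $b$. For finite families, any convex combination of permutations of $b$ is majorized by $b$.

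\begin{teo}\label{teo SH}
Assume that $a\prec b$ and that one of the following holds:
\begin{enumerate}
\item {\rm(Horn \cite{Horn})} the index set is finite;
\item {\rm(Kaftal-Weiss \cite[Proposition 6.6]{KW})} the index set is countably infinite, and all the entries of $a$ and $b$ are strictly positive.
\end{enumerate}
Then there is a unitary $V$ such that $VD_bV^*$ has diagonal $a$. \qed
\end{teo}

\subsection{Convexity of marginal spectra}

\begin{teo}[\cite{Kir,Ness}; see also \cite{CHM,Kly,WDGC}]\label{teo convex}
For $d_1,\ldots,d_n\in\N$, the set
$$
\Big\{\big(\la(\rho),\la(\rho_{(1)}),\ldots,\la(\rho_{(n)})\big):\ \rho\geq0\ \text{ on }\ \C^{d_1}\otimes\cdots\otimes\C^{d_n}\Big\}
$$
is a convex cone. \qed
\end{teo}

\begin{rem}\label{rem convex}
The result is often stated for pure states: the tuples formed by the ordered spectra of the marginals of $\Pi_\psi$, for unit vectors $\psi\in\C^{d_0}\otimes\cdots\otimes\C^{d_n}$, form a convex polytope. This is the moment polytope of the action of the local unitary groups on projective space. To obtain the version above, take $d_0=d_1\cdots d_n$. The partial trace of $\Pi_\psi$ over $\C^{d_0}$ is then an arbitrary state $\rho$, and the marginal of $\Pi_\psi$ on $\C^{d_0}$ has spectrum $\la(\rho)$. Hence the set in Theorem \ref{teo convex} is the cone over that polytope.

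Conjugating $\rho$ by a product $V_1\otimes\cdots\otimes V_n$ of unitaries conjugates $\rho_{(r)}$ by $V_r$. Thus every point of the cone is attained at some $\rho$ whose marginals are diagonal, with non-increasing diagonals. \EOE
\end{rem}

\section{Existence of symmetrically thermalizing unitaries}

Throughout this section we fix $n\geq2$. We first study the marginals that can be obtained from a tensor power of an arbitrary state in finite dimension, and then turn to Gibbs states.

\begin{fed}\rm
For $d\in\N$ and $p\in\cP_d$, we let $\cR_n(p)$ be the set of those $q\in\cP_d$ for which there is a unitary $U$ on $(\C^d)^{\otimes n}$ with
$(U D_p^{\otimes n}U^*)_{(r)}=D_q$ for every $r\in\I_n$. \EOE
\end{fed}

\noindent
By Theorem \ref{teo convex} and Remark \ref{rem convex}, the set $\cR_n(p)$ is convex.

\subsection{A fiberwise construction}\label{sec vertices}

We begin with a criterion that reduces the design of marginals to majorization relations within fibers.

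\begin{lem}\label{lem fibers}
Let $d\in\N$ and $P,Q:\I_d^n\to[0,\infty)$. Suppose that $\I_d^n$ is partitioned into sets, called fibers, and that each fiber $F$ satisfies one of the following conditions:
\begin{enumerate}
\item $Q|_F$ is a permutation of $P|_F$;
\item $Q|_F\prec P|_F$, and any two distinct words of $F$ differ in at least two positions.
\end{enumerate}
Then there is a unitary $U$ such that, for every $r\in\I_n$, the marginal $(UD_PU^*)_{(r)}$ is diagonal with $i$-th entry $\sum_{x:\,x_r=i}Q(x)$.
\end{lem}

\begin{proof}
Let $U=\bigoplus_F U_F$, where $U_F$ acts on the span of $\{e_x\}_{x\in F}$ and $U_FD_{P|_F}U_F^*$ has diagonal $Q|_F$. In the first case we take $U_F$ to be a permutation matrix, and in the second we take it from Theorem \ref{teo SH}. Then $UD_PU^*$ has diagonal $Q$. Its nonzero off-diagonal entries correspond to pairs of words in a common fiber of the second kind, so Remark \ref{rem diag} applies.
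\end{proof}

\noindent
Given $p\in\cP_d$ and $k\in\I_d$, we consider the vector
$$
v_k(p)=\Big(\underbrace{\bar p_k,\ldots,\bar p_k}_{k},\ p_{k+1},\ldots,p_d\Big)\in\cP_d\,,\qquad\text{where}\quad \bar p_k=\frac1k\sum_{i\in\I_k}p_i\,.
$$
Thus $v_1(p)=p$ and $v_d(p)$ is uniform. The next result is the central step of the paper.

\begin{teo}[Averaging the largest eigenvalues]\label{teo vertices}
Let $d\in\N$ and $p\in\cP_d$. Then $v_k(p)\in\cR_n(p)$ for every $k\in\I_d$.
\end{teo}

\begin{proof}
Call a letter $i\in\I_d$ {\it low} if $i\leq k$ and {\it high} otherwise. Let $\sigma$ be the cycle $1\mapsto2\mapsto\cdots\mapsto k\mapsto1$, which fixes the high letters. It acts on words of any length, letter by letter. We take as fibers the orbits of this action of $\Z_k$ on $\I_d^n$. The number $\ell(x)$ of positions of $x$ occupied by low letters is constant on each fiber, and any other word in the fiber of $x$ differs from $x$ in exactly $\ell(x)$ positions. For a word $x$ of any length put $P(x)=\prod_r p_{x_r}$. With $P$ restricted to $\I_d^n$, we have $D_p^{\otimes n}=D_P$.

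\pausa
We now choose the weights. Let $b=\sum_{j>k}p_j<1$ and, for $g\in\Z_k$, let
$$
W_g=\sum_{j>k\,,\ j\equiv g\ ({\rm mod}\ k)}p_j\qquad\text{and}\qquad w_g=b^{\,n-2}\,W_g\,,
$$
where $b^0=1$. Since $p$ is non-increasing, $p_j\leq\frac1k\,(p_{j-k+1}+\ldots+p_j)$ for $j>k$. As $j$ runs through a residue class modulo $k$, the sets $\{j-k+1,\ldots,j\}$ are pairwise disjoint. Therefore
$$
w_g\leq W_g\leq\frac1k\qquad\text{and}\qquad\sum_{g\in\Z_k}w_g=b^{\,n-1}\,.
$$
Hence we can fill the vector $(w_g)_{g\in\Z_k}$ up to the level $1/k$: the numbers $c_g$ determined by
\begin{equation}\label{eq water}
w_g+(1-b^{\,n-1})\,c_g=\frac1k\qquad\text{for } g\in\Z_k
\end{equation}
are nonnegative and add up to $1$.

\pausa
If $\ell(x)=1$ and the low letter of $x$ is $x_r$, let $g(x)\in\Z_k$ be the residue class of the high letter $x_{r+1}$, where $x_{n+1}=x_1$. Notice that $g(x)$ is constant on the fiber of $x$. Define
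$$
Q(x)=\begin{cases}
P(x)&\text{if }\ell(x)=0\,,\\[2pt]
P(\sigma^{g(x)}x)&\text{if }\ell(x)=1\,,\\[2pt]
\sum_{g\in\Z_k}c_g\,P(\sigma^gx)&\text{if }\ell(x)\geq2\,.
\end{cases}
$$
The fibers with $\ell\leq1$ satisfy item 1 of Lemma \ref{lem fibers}, and those with $\ell\geq2$ satisfy item 2. It remains to compute $\sum_{x:\,x_r=i}Q(x)$ for $r\in\I_n$ and $i\in\I_d$.

\pausa
If $i$ is high, then $\{x:x_r=i\}$ is a union of fibers. Since $P$ and $Q$ have the same sum on each fiber, the result is $p_i$.

\pausa
If $i$ is low, we parametrize the words $x$ with $x_r=i$ by the word $y\in\I_d^{n-1}$ formed by their other letters. We have $\ell(x)=1$ exactly when all the letters of $y$ are high. Among these $y$, those for which $g(x)=g$ have total $P$-weight $W_g\,b^{\,n-2}=w_g$. So the words with $\ell(x)=1$ contribute $\sum_g w_g\,p_{\sigma^g(i)}$. The remaining words $y$ form a $\sigma$-invariant set $Y$ of total $P$-weight $1-b^{\,n-1}$, and they contribute
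$$
\sum_{g\in\Z_k}c_g\ p_{\sigma^g(i)}\sum_{y\in Y}P(\sigma^gy)=(1-b^{\,n-1})\sum_{g\in\Z_k}c_g\ p_{\sigma^g(i)}\,.
$$
By Eq.~\eqref{eq water}, the two contributions add up to $\frac1k\sum_g p_{\sigma^g(i)}=\bar p_k$. Thus all the marginals equal $D_{v_k(p)}$.
\end{proof}

\subsection{The finite dimensional case}\label{sec finite}

\begin{fed}\label{defi flat}\rm
Let $p\in\cP_d$ and let $q\in\R^d$ satisfy $\sum_i q_i=1$. We say that $q$ is a {\it concave flattening} of $p$ if:
\begin{enumerate}
\item[F.1] $q_i=q_{i+1}$ whenever $p_i=p_{i+1}$;
\item[F.2] the {\it slopes} $t_i=(q_i-q_{i+1})/(p_i-p_{i+1})$, defined for those $i<d$ with $p_i>p_{i+1}$, are nonnegative and nondecreasing in $i$;
\item[F.3] $q_d\geq p_d$.
\end{enumerate}
These conditions imply that $q\in\cP_d$. \EOE
\end{fed}

\begin{teo}[Existence of unitaries with prescribed equal marginals]\label{teo finite}
Let $d\in\N$ and $p\in\cP_d$. Then every concave flattening of $p$ belongs to $\cR_n(p)$. In particular, if $f:[0,1]\to[0,\infty)$ is concave and nondecreasing and $\sum_i f(p_i)=1$, then $(f(p_i))_{i\in\I_d}\in\cR_n(p)$.
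\end{teo}

\noindent
The proof relies on the following lemma, which is proved in Section \ref{app simplex} of the Appendix. The simplex that appears in it was considered in \cite{BCV}.

\begin{lem}\label{lem simplex}
Every concave flattening of $p\in\cP_d$ is a convex combination of $v_1(p),\ldots,v_d(p)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{teo finite}]
The first claim follows from Lemma \ref{lem simplex}, Theorem \ref{teo vertices} and the convexity of $\cR_n(p)$. For the second, let $q_i=f(p_i)$. Condition F.1 is clear, and F.2 holds because $f$ is concave and nondecreasing while $p$ is non-increasing. Condition F.3 is trivial if $p_d=0$. If $p_d>0$, we use that $f(t)/t$ is non-increasing, since $f$ is concave and $f(0)\geq0$. This gives $q_i\leq (q_d/p_d)\,p_i$ for every $i$, and summing over $i$ we get $q_d\geq p_d$.
\end{proof}

\noindent
In view of the Schur-Horn theorem, one might expect $\cR_n(p)$ to contain every $q\in\cP_d$ with $q\prec p$. This is false, so the conjecture does not follow from majorization between Gibbs states alone.

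\begin{exa}
Let $n=2$, $d\geq10$, and
$$
p=\Big(\frac12,\frac12,0,\ldots,0\Big)\,,\qquad q=\Big(\frac12,\frac1{2(d-1)},\ldots,\frac1{2(d-1)}\Big)\prec p\,.
$$
Suppose that both marginals of $\rho=UD_p^{\otimes2}U^*$ equal $D_q$. Notice that $\rho$ has rank $4$ and norm $1/4$. Consider its principal submatrix $X=(\rho_{(1,i),(1,j)})_{2\leq i,j\leq d}$. The first marginal gives $\tr X=\frac12-\rho_{(1,1),(1,1)}\geq\frac14$. The second marginal is the sum over $l$ of the positive matrices $(\rho_{(l,i),(l,j)})_{i,j}$, so $\|X\|\leq\frac1{2(d-1)}$. As $X$ has rank at most $4$, we obtain $\frac14\leq\frac2{d-1}$, a contradiction. Hence $q\notin\cR_2(p)$. \EOE
\end{exa}

\subsection{The general case}\label{sec general}

We can now state the main result. The conjecture of \cite{BCV} is the case $n=2$, $d<\infty$.

\begin{teo}[Existence of STUs]\label{teo main}
Consider Notations \ref{notas gibbs}, with $d\in\N\cup\{\infty\}$. Let $n\geq2$ and let $0\leq\beta'\leq\beta\leq\infty$ be admissible. Then there is a unitary $U$ on $\hil^{\otimes n}$ such that
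$$
\big(U\,\tau_\beta^{\otimes n}\,U^*\big)_{(r)}=\tau_{\beta'}\qquad\text{for every } r\in\I_n\,.
$$
\end{teo}

\noindent
To treat $\beta=\infty$ we use the following standard compactness argument, proved in Section \ref{app limit}.

\begin{lem}\label{lem limit}
Let $\{\omega_j\}_{j\in\N}$ be states on a finite tensor product of separable Hilbert spaces, converging in trace norm to a state $\omega$ of finite rank. Suppose that there are unitaries $U_j$ such that the marginals of $U_j\,\omega_j\,U_j^*$ do not depend on $j$. Then there is a unitary $U$ such that $U\omega\, U^*$ has these same marginals.
\end{lem}

\begin{proof}[Proof of Theorem \ref{teo main}]
If $\beta'=\beta$ we take $U=I$. By Lemma \ref{lem limit}, we can therefore assume that $\beta'<\beta<\infty$. Write $\tau_\beta=D_p$ and $\tau_{\beta'}=D_q$. Then
$$
q_i=f(p_i)\,,\qquad\text{where}\quad f(t)=C\,t^{\theta}\,,\quad \theta=\beta'/\beta\in[0,1)\,,
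$$
and $C>0$ is a constant. If $d<\infty$, the result follows from Theorem \ref{teo finite}.

\pausa
Assume from now on that $d=\infty$. Then $\beta'>0$, so $f$ is strictly increasing and strictly concave, and $q_i/p_i\to\infty$. We shall solve a perturbed problem on the first $N$ levels, in which one eigenvalue is lowered, and then transfer the missing mass to the remaining levels.

\pausa
{\bf Step 1: choice of $N$.} Let $\pi_1>\pi_2>\pi_3$ be the three largest distinct values of $p$, and let $m$ be the multiplicity of $\pi_1$. Put
$$
\gamma=\pi_1^{\,n-1}(\pi_1-\pi_2)\,,\qquad t=\frac{f(\pi_1)-f(\pi_2)}{\pi_1-\pi_2}\,,\qquad t'=\frac{f(\pi_2)-f(\pi_3)}{\pi_2-\pi_3}\,.
$$
Thus $\gamma$ is the gap between the two largest distinct eigenvalues of $D_p^{\otimes n}$, and $0<t<t'$. For $N\in\N$ let
$$
s=\sum_{i\leq N}p_i\,,\qquad\delta=\sum_{i>N}(q_i-p_i)\,,\qquad\eta=\frac\delta\gamma\,,\qquad\kappa=1-(1-\eta)\,s^{\,n-1}\,.
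$$
The numbers $\delta$, $\eta$ and $\kappa$ tend to $0$ as $N\to\infty$. We fix $N$ so large that
\begin{gather}
p_N\leq\pi_3\qquad\text{and}\qquad q_i>p_i\quad\text{for } i\geq N\,,\label{eq N1}\\
\eta<1\,,\qquad\kappa\leq t\qquad\text{and}\qquad t+\frac{\delta}{m\,(\pi_1-\pi_2)}\leq t'\,,\label{eq N2}\\
q_{N+1}\leq\pi_1^{\,n}-\delta\,.\label{eq N3}
\end{gather}
In particular $0<\eta<1$ and $\kappa<1$. Let $p',q'\in\R^N$ be the truncations of $p$ and $q$, and let $u=\frac1m(e_1+\ldots+e_m)\in\R^N$. Notice that the entries of $q'$ add up to $s-\delta$.

\pausa
{\bf Step 2: the finite block.} For $0\leq a\leq\gamma$, let $\la^a$ be the vector obtained from $\la(D_{p'}^{\otimes n})$ by subtracting $a$ from its entry in position $m^n$, which is the last entry equal to $\pi_1^{\,n}$. By the choice of $\gamma$, the vector $\la^a$ is non-increasing. We claim that there is $\rho^0\geq0$ on $(\C^N)^{\otimes n}$ such that
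\begin{equation}\label{eq block}
\la(\rho^0)=\la^\delta\qquad\text{and}\qquad \rho^0_{(r)}=D_{q'-(1-s^{n-1})\,p'}\quad\text{for } r\in\I_n\,.
\end{equation}
We obtain these data as a convex combination of two points of the cone in Theorem \ref{teo convex}.

First, let $\phi=m^{-1/2}\sum_{i\in\I_m}e_i^{\otimes n}$, which is an eigenvector of $D_{p'}^{\otimes n}$ with eigenvalue $\pi_1^{\,n}$. The positive operator $D_{p'}^{\otimes n}-\gamma\,\Pi_\phi$ has spectrum $\la^\gamma$. By Remark \ref{rem diag}, all its marginals are diagonal, with diagonal $s^{n-1}p'-\gamma\,u$. This vector is non-increasing, because $s\geq\pi_1$ implies that $s^{n-1}(\pi_1-\pi_2)\geq\gamma/m$.

Second, consider
$$
z=\frac{q'+\delta\,u-\kappa\,p'}{(1-\kappa)\,s}\in\R^N\,.
$$
Its entries add up to $1$. We check that $z$ is a concave flattening of $p'/s\in\cP_N$. Condition F.1 is clear, and F.3 follows from $q_N>p_N$. Let $t_i$ denote the slopes of $q$ with respect to $p$. They are nondecreasing, the first one is $t_m=t$, and the second one is $t'$. The slopes of $z$ with respect to $p'/s$ are
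$$
\frac1{1-\kappa}\Big(t+\frac{\delta}{m\,(\pi_1-\pi_2)}-\kappa\Big)\quad\text{for } i=m\,,\qquad\frac{t_i-\kappa}{1-\kappa}\quad\text{for } i>m\,.
$$
So F.2 follows from Eq.~\eqref{eq N2}. By Theorem \ref{teo finite}, after multiplying by $s^n$, there is a positive operator with spectrum $\la^0$ whose marginals all equal $D_{s^nz}$.

Since $\eta\,\gamma=\delta$ and $(1-\eta)\,s^n=(1-\kappa)\,s$, we have $\eta\,\la^\gamma+(1-\eta)\,\la^0=\la^\delta$ and
$$
\eta\,(s^{n-1}p'-\gamma\,u)+(1-\eta)\,s^nz=q'-(\kappa-\eta\,s^{n-1})\,p'=q'-(1-s^{n-1})\,p'\,.
$$
Theorem \ref{teo convex} and Remark \ref{rem convex} now give Eq.~\eqref{eq block}.

\pausa
{\bf Step 3: the infinite fiber.} We extend the operators on $(\C^N)^{\otimes n}$ by zero to $\hil^{\otimes n}$, and we set
$$
\tilde\rho=\rho^0+\big(D_p^{\otimes n}-D_{p'}^{\otimes n}\big)\,.
$$
The two summands have orthogonal ranges. Hence $\tilde\rho$ has an orthonormal basis of eigenvectors with the same list of eigenvalues as $D_p^{\otimes n}$, except that one copy of $\pi_1^{\,n}$ is replaced by $\pi_1^{\,n}-\delta$. Let $\psi\in(\C^N)^{\otimes n}$ be a unit eigenvector for this modified eigenvalue. By Eq.~\eqref{eq block}, each marginal of $\tilde\rho$ is diagonal, with $i$-th entry $q_i$ for $i\leq N$ and $p_i$ for $i>N$.

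Let $\cL$ be the closed subspace with orthonormal basis $\{\psi\}\cup\{e_i^{\otimes n}\}_{i>N}$. These are eigenvectors of $\tilde\rho$, with eigenvalues $\pi_1^{\,n}-\delta$ and $p_i^{\,n}$ respectively. Consider the strictly positive sequences
$$
\mu=\big(\pi_1^{\,n}\,,\ (p_i^{\,n})_{i>N}\big)\qquad\text{and}\qquad \nu=\big(\pi_1^{\,n}-\delta\,,\ (p_i^{\,n}+q_i-p_i)_{i>N}\big)\,.
$$
They have the same sum. By Eq.~\eqref{eq N3} the first entry of $\nu$ is a largest one, and by Eq.~\eqref{eq N1}
$$
\pi_1^{\,n}-\delta+\sum_{i\in J}(p_i^{\,n}+q_i-p_i)\leq\pi_1^{\,n}+\sum_{i\in J}p_i^{\,n}
$$
for every finite set $J$ of integers larger than $N$. Thus $\nu\prec\mu$. By item 2 of Theorem \ref{teo SH}, there is an operator $B$ on $\cL$, unitarily equivalent to $D_\mu$, with diagonal $\nu$ in the basis above.

Let $\rho=B\oplus\tilde\rho|_{\cL^\perp}$. It has an orthonormal basis of eigenvectors with exactly the same list of eigenvalues as $D_p^{\otimes n}$, so $\rho=UD_p^{\otimes n}U^*$ for some unitary $U$. The difference $\rho-\tilde\rho$ is supported on $\cL$, and $\langle(\rho-\tilde\rho)\psi,\psi\rangle=0$. Therefore its entries vanish on pairs of words from $\I_N^n$. Its only nonzero diagonal entries are $q_i-p_i$, at the words $(i,\ldots,i)$ with $i>N$. Each nonzero off-diagonal entry joins one of these words to another one of them or to a word in $\I_N^n$, and such words differ in all $n\geq2$ positions. By Remark \ref{rem diag}, each marginal of $\rho-\tilde\rho$ is diagonal, with $i$-th entry $0$ for $i\leq N$ and $q_i-p_i$ for $i>N$. We conclude that $\rho_{(r)}=D_q$ for every $r\in\I_n$.
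\end{proof}

\section{An application: optimal creation of correlations with prescribed energy}\label{sec appl}

Let $S(\rho)=-\tr(\rho\log\rho)$ be the von Neumann entropy. The {\it total correlation} of a state on $\hil^{\otimes n}$ whose marginals have finite entropy is
$$
\mathcal I(\rho)=\sum_{r\in\I_n}S(\rho_{(r)})-S(\rho)\,.
$$
For $n=2$ this is the mutual information. The problem considered in \cite{BCV,HPH} is to maximize $\mathcal I$ over the unitary orbit of a product of Gibbs states, subject to a bound on the energy supplied.

\subsection{The case of identical systems}

\begin{notas}\label{notas energy}
In addition to Notations \ref{notas gibbs}, assume that $h$ is not a multiple of the identity and that every positive inverse temperature is admissible. Fix $n\geq2$, $\beta\in(0,\infty]$ and an energy budget $W\geq0$.
\begin{enumerate}
\item The mean energy $\varepsilon(\alpha)=\tr(h\,\tau_\alpha)$ is continuous and strictly decreasing in $\alpha\in(0,\infty]$. As $\alpha\to0$, it tends to $\varepsilon(0)$ if $d<\infty$ and to $+\infty$ if $d=\infty$.
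\item If $d<\infty$ and $W\geq n\,(\varepsilon(0)-\varepsilon(\beta))$, we put $\beta_W=0$. Otherwise, $\beta_W\in(0,\beta]$ is the unique solution of $n\,(\varepsilon(\beta_W)-\varepsilon(\beta))=W$.
\item The {\it energy cost} of $\rho=U\tau_\beta^{\otimes n}U^*$ is $\Delta E(\rho)=\sum_{r\in\I_n}\tr(h\,\rho_{(r)})-n\,\varepsilon(\beta)$. \EOE
\end{enumerate}
\end{notas}

\noindent
The upper bound in the next theorem is the one from \cite{HPH}. What is new is that it is always attained.

\begin{teo}[Optimal creation of correlations]\label{teo optimal}
With Notations \ref{notas energy},
$$
\max\big\{\mathcal I(\rho):\ \rho=U\tau_\beta^{\otimes n}U^*\,,\ U\text{ unitary}\,,\ \Delta E(\rho)\leq W\big\}=n\,\big(S(\tau_{\beta_W})-S(\tau_\beta)\big)\,.
$$
Moreover, $\rho=U\tau_\beta^{\otimes n}U^*$ is a maximizer if and only if $\rho_{(r)}=\tau_{\beta_W}$ for every $r\in\I_n$.
\end{teo}

\begin{proof}
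Let $\tau=\tau_{\beta_W}$. By the Gibbs variational principle (see \cite{Weh}), every state $\omega$ on $\hil$ of finite energy satisfies
$$
S(\omega)=S(\tau)+\beta_W\big(\tr(h\,\omega)-\varepsilon(\beta_W)\big)-S(\omega\,\|\,\tau)\,,
$$
where the relative entropy $S(\omega\,\|\,\tau)$ is nonnegative and vanishes only for $\omega=\tau$. Let $\rho=U\tau_\beta^{\otimes n}U^*$ with $\Delta E(\rho)\leq W$. Since $h$ is bounded below, each $\rho_{(r)}$ has finite energy. Adding the identities for $\omega=\rho_{(r)}$ and using that $S(\rho)=n\,S(\tau_\beta)$, we get
$$
\mathcal I(\rho)=n\,\big(S(\tau)-S(\tau_\beta)\big)-\beta_W\big(W-\Delta E(\rho)\big)-\sum_{r\in\I_n}S(\rho_{(r)}\,\|\,\tau)\,.
$$
This holds whenever $\beta_W<\infty$, including $\beta_W=0$. It gives the upper bound, and shows that equality forces $\rho_{(r)}=\tau$ for all $r$. If $\beta_W=\infty$, then $\beta=\infty$ and $W=0$. In that case each $\rho_{(r)}$ is supported on $\ker(h-E_1)$, where $\tau_\infty$ is the unique state of largest entropy, and the same conclusions follow.

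Conversely, any state in the orbit whose marginals all equal $\tau$ has cost at most $W$ and attains the bound. Such a state exists by Theorem \ref{teo main}.
\end{proof}

\subsection{The case of two different systems}

Let $h^A$ and $h^B$ be Hamiltonians on spaces of finite dimensions $d_A,d_B\geq2$, with Gibbs states $\tau^A_\beta$ and $\tau^B_\beta$. An STU from $\beta$ to $\beta'$ is now a unitary $U$ such that $U(\tau_\beta^A\otimes\tau_\beta^B)U^*$ has marginals $\tau^A_{\beta'}$ and $\tau^B_{\beta'}$. It is known that low temperatures obstruct their existence (see \cite{BCV,VKHF}). Together with Theorem \ref{teo main}, this obstruction yields a characterization when the ground states are non-degenerate. On the other hand, for simple spectra a small increase in temperature is always possible.

\begin{pro}
With the previous notation:
\begin{enumerate}
\item Assume that the lowest eigenvalues of $h^A$ and $h^B$ are simple. Then STUs exist for all $0<\beta'\leq\beta<\infty$ if and only if $h^B$ is unitarily equivalent to $h^A+c\,I$ for some $c\in\R$.
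\item Assume that all the eigenvalues of $h^A$ and $h^B$ are simple. Then for every $0<\beta<\infty$ there is $\beta_0\in(0,\beta)$ such that STUs from $\beta$ to $\beta'$ exist for all $\beta'\in[\beta_0,\beta]$.
\end{enumerate}
\end{pro}

\begin{proof}
1. Sufficiency follows from Theorem \ref{teo main}. Conversely, fix $\beta'>0$ and let $\beta\to\infty$. By Lemma \ref{lem limit}, there is a state of rank one with marginals $\tau^A_{\beta'}$ and $\tau^B_{\beta'}$. The two marginals of such a state have the same nonzero eigenvalues. Both are invertible, so they are unitarily equivalent, and the claim follows by taking logarithms.

\pausa
2. Write $\tau^A_\beta=D_{p^A}$ and $\tau^A_{\beta'}=D_{q^A}$ with $p^A,q^A\in\cP_{d_A}$, and likewise for $B$. For $i<d_A$, consider the permutation of the product basis that exchanges $e_i\otimes e_2$ and $e_{i+1}\otimes e_2$. Applied to $\tau_\beta^A\otimes\tau_\beta^B$, it preserves the second marginal and changes the diagonal of the first one into
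$$
p^A-p_2^B\,(p^A_i-p^A_{i+1})\,(e_i-e_{i+1})\,.
$$
This vector is non-increasing because $p^B_2\leq1/2$. Similar permutations act on the second marginal only. Now
$$
q^A=p^A-\sum_{i<d_A}\Delta^A_i\,(e_i-e_{i+1})\,,\qquad\text{where}\quad\Delta^A_i=\sum_{j\leq i}(p^A_j-q^A_j)\,.
$$
We have $\Delta_i^A\geq0$ because $q^A_j/p^A_j$ is nondecreasing in $j$. The same holds for $B$. Hence $(q^A,q^B)$ is a convex combination of $(p^A,p^B)$ and the pairs produced by these permutations, as soon as
$$
\sum_{i<d_A}\frac{\Delta^A_i}{p_2^B\,(p^A_i-p^A_{i+1})}+\sum_{i<d_B}\frac{\Delta^B_i}{p_2^A\,(p^B_i-p^B_{i+1})}\leq1\,.
$$
The left-hand side tends to $0$ as $\beta'\to\beta$, and Theorem \ref{teo convex} completes the proof.
\end{proof}

\section{Appendix}

\subsection{Concave flattenings: proof of Lemma \ref{lem simplex}}\label{app simplex}

Let $q$ be a concave flattening of $p\in\cP_d$. If $p$ is uniform, then $q=p$ by F.1. Otherwise, let $m<d$ be the multiplicity of $p_1$. For $y\in\R^d$ and $j\in\I_{d-1}$ put
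$$
\xi_j(y)=\sum_{i\in\I_j}(y_i-y_{j+1})=\sum_{i\in\I_j}i\,(y_i-y_{i+1})\,.
$$
These linear functionals, together with $\sum_i y_i$, determine $y$. The first expression shows that
\begin{equation}\label{eq xi}
\xi_j(v_k(p))=\begin{cases}0&\text{if } j<k\,,\\ \xi_j(p)&\text{if } j\geq k\,.\end{cases}
\end{equation}
For $j<m$ we have $\xi_j(p)=\xi_j(q)=0$, while $\xi_j(p)>0$ for $j\geq m$. Define
$$
r_j=0\quad\text{for } 0\leq j<m\,,\qquad r_j=\frac{\xi_j(q)}{\xi_j(p)}\quad\text{for } m\leq j<d\,,\qquad r_d=1\,.
$$
Let $m\leq j<d$. By F.1 and the second expression for $\xi_j$, the number $r_j$ is the average of the slopes $t_i$ with $i\leq j$, taken with the weights $i\,(p_i-p_{i+1})$. These weights do not depend on $j$, so F.2 gives $0\leq r_m\leq\ldots\leq r_{d-1}$. Moreover, by F.3,
$$
r_{d-1}=\frac{1-d\,q_d}{1-d\,p_d}\leq1\,.
$$
Hence the numbers $a_k=r_k-r_{k-1}$, $k\in\I_d$, are nonnegative and add up to $1$. By Eq.~\eqref{eq xi},
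$$
\xi_j\Big(\sum_{k\in\I_d}a_k\,v_k(p)\Big)=r_j\,\xi_j(p)=\xi_j(q)\qquad\text{for } j\in\I_{d-1}\,.
$$
Both vectors have sum $1$, and therefore $q=\sum_k a_k\,v_k(p)$. \qed

\subsection{The zero temperature limit: proof of Lemma \ref{lem limit}}\label{app limit}

Let $\rho_j=U_j\,\omega_j\,U_j^*$, and let $\chi_1,\ldots,\chi_n$ be their common marginals. Given $\epsilon>0$, choose finite rank projections $R_r$ with $\sum_r\tr(\chi_r(I-R_r))\leq\epsilon$, and let $R=R_1\otimes\cdots\otimes R_n$. Then $\tr(\rho_j(I-R))\leq\epsilon$. By the Cauchy-Schwarz inequality for the Hilbert-Schmidt norm,
$$
\|\rho_j-R\rho_jR\|_1\leq\|(I-R)\rho_j\|_1+\|\rho_j(I-R)\|_1\leq2\sqrt\epsilon\qquad\text{for every } j\,.
$$
Thus $\{\rho_j\}_{j\in\N}$ is totally bounded in the trace norm, and a subsequence converges to a state $\rho$ with marginals $\chi_1,\ldots,\chi_n$. The $i$-th largest eigenvalue of a positive compact operator is continuous in norm, so $\rho$ and $\omega$ have the same nonzero eigenvalues, with multiplicities. They have finite rank and act on the same space, so their kernels also have the same dimension. Hence $\rho=U\omega\,U^*$ for some unitary $U$. \qed

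\end{document}
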